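\documentclass[11pt]{article}

\usepackage[a4paper, left=25mm, right=25mm, top=25mm, bottom=30mm]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[sort&compress, numbers]{natbib}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\barF}{\overline{F}}
\newcommand{\barG}{\overline{G}}
\newcommand{\Ginv}{G^{\leftarrow}}
\newcommand{\MDA}{\mathrm{MDA}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\TP}{T_{\mathrm{P}}}
\newcommand{\eqd}{\stackrel{d}{=}}
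\newcommand{\tod}{\stackrel{d}{\rightarrow}}

\begin{document}
\title{Foreground-Background Scheduling in Heavy Traffic\\ with an Arbitrary Service-Time Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the heavy-traffic growth rate of the mean sojourn time in the GI/GI/1 queue with foreground-background scheduling, for every service-time distribution with finite mean and with optimal constants. We characterize the distributions that obey the known finite-variance formula, and show that the extreme value conditions used in earlier work are necessary, apart from one boundary class. We also approximate the sojourn time distribution without regularity assumptions, and derive exact tail asymptotics that include service times of infinite variance.
\end{abstract}

\section{Introduction}
When the load $\rho$ of a single-server queue approaches one and all variances are finite, the sojourn time under First-In-First-Out (FIFO) scheduling grows like $1/(1-\rho)$ \citep{kingman}. Under policies that favour short jobs, the growth rate depends on the tail of the service-time distribution. This was shown for Shortest Remaining Processing Time by \citet{bansal} and \citet{lin}. Here we study the Foreground-Background (FB) policy, which always serves the jobs that have received the least service and needs no knowledge of job sizes. \Citet{survey} survey its properties.

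The work closest to ours is that of \citet{kz}, who improved on bounds for special distributions by \citet{bg}. Let $F$ be the service-time distribution, $\barF=1-F$, and let $G$ be the distribution of a residual service time. For Poisson arrivals, they show that the stationary sojourn time $T$ satisfies
\begin{equation}
  \E[T]=\Theta\left(\frac{\barF(\Ginv(\rho))}{(1-\rho)^2}\right) \qquad\text{or}\qquad \E[T]=\Theta\left(\log\frac{1}{1-\rho}\right).
  \label{eq:kz}
\end{equation}
The first relation is proven if the Matuszewska indices of $\barF$ are finite and below $-2$, under a similar condition at a finite endpoint, and in the Gumbel domain of attraction. The second is proven if the indices exceed $-2$. Under extreme value assumptions they also find the leading constant and, when more than two moments are finite, the tail of $T$ on the scale $(1-\rho)^{-2}$. \Citet{scully} later treated the Gittins policy under comparable assumptions.

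To our knowledge, these are still the most general heavy-traffic results on the sojourn time under FB. They omit tails of index two and tails that decay irregularly, they give no tail asymptotics when the variance is infinite, and they rely on Poisson arrivals. \Citeauthor{kz} also leave two questions: what exactly the role of extreme value theory is, and whether there is a probabilistic proof that avoids the explicit formula for the mean.

We allow any service-time distribution with finite mean, and any renewal arrivals with finite variance. Our results fall into three groups.
\begin{enumerate}
\item We find the growth rate of $\E[T]$ for every $F$ (Theorem~\ref{thm:mean}). It is the sum of the logarithm in \eqref{eq:kz} and an integrated version of the other expression. The ratio of $\E[T]$ to this rate is asymptotically between $\chi/4$ and $\chi$, where $\chi$ is an explicit constant that equals one for Poisson arrivals. Neither bound can be improved. Corollary~\ref{cor:boundary} gives exact asymptotics for all regularly varying tails of index one and two.

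\item We give a necessary and sufficient condition for the first relation in \eqref{eq:kz}. Moreover, the ratio of its two sides has a finite limit if and only if $F$ lies in one of the domains of attraction of \citep{kz}, or has a slowly varying tail at a finite endpoint (Theorem~\ref{thm:necessity}). This answers the first question.

\item We approximate the distribution of $T$ in Wasserstein distance for every $F$ (Theorem~\ref{thm:law}). Theorems~\ref{thm:tail} and \ref{thm:stable} give exact asymptotics for $\P(T>t)$. For regularly varying tails of index below two, they cover every way in which $t\to\infty$, from heavy traffic to fixed load.
\end{enumerate}

All results rest on an invariance principle for the sojourn time of one large job. Its proof is probabilistic, which addresses the second question. We do not treat interarrival times of infinite variance. For tails of index two or lighter, the pointwise tail asymptotics stop short of the large-deviations range, which is studied at fixed load in \citep{mandjes,nwz}.

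Section~\ref{sec:prelim} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:large} contains the invariance principle. The mean is analysed in Sections~\ref{sec:mean} and \ref{sec:necessity}, and the tail in Section~\ref{sec:tail}.

\section{Preliminaries}
\label{sec:prelim}
Let $(A_i)_{i\in\mathbb{Z}}$ and $(B_i)_{i\in\mathbb{Z}}$ be independent i.i.d.\ sequences of positive random variables, distributed as $A$ and $B$. Job $i$ has size $B_i$ and arrives $A_i/\rho$ time units after job $i-1$. We choose the unit of time such that
\[
  \E[A]=\E[B]=1,
\]
so the load is $\rho$. We assume $\E[A^2]<\infty$, and exclude the trivial case in which $A$ and $B$ are both constant. Put
\begin{equation}
  \chi:=\frac{\Var[A]+\Var[B]}{\E[B^2]}\ \text{ if } \E[B^2]<\infty, \qquad \chi:=1\ \text{ otherwise.}
\end{equation}
Throughout, $\e:=1-\rho$, and $\rho\in[1/2,1)$ unless stated otherwise.

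Let $F$ be the distribution function of $B$, with right endpoint $x_R\in[1,\infty]$. The residual service time $B^*$ has distribution function $G(x):=\int_0^x\barF(y)\dd y=\E[B\wedge x]$, tail $\barG:=1-G$ and mean $\E[B^2]/2$. We write $x_r:=\Ginv(r)$ for $r\in[0,1)$, $m_2(x):=\E[(B\wedge x)^2]$ and
\[
  K(x):=\E[B^*\wedge x]=\int_0^x\barG(y)\dd y=x\barG(x)+m_2(x)/2.
\]

\subsection*{Foreground-Background scheduling policy}
Under FB, the server is shared equally by the jobs with the least attained service. Let $T(x)$ be the sojourn time of job $0$ in the stationary queue, given that its size is $x$, where $0<x\le x_R$. Then $T:=T(B_0)$. We write $\TP(x)$ and $\TP$ for the same variables when arrivals are Poisson.

The first $x$ units of every job have priority over all other work, and job $0$ leaves exactly when no such work remains. Hence $T(x)$ is a residual busy period in the queue with job sizes $B_i\wedge x$; see also \citep{kleinrock,nwz}. To be precise, let $X_i:=B_i\wedge x-A_{i+1}/\rho$ and $R_k:=X_1+\dots+X_k$. Let $W_x$ be the stationary FIFO waiting time of job $0$ in the truncated queue. It is independent of $(A_i,B_i)_{i\ge1}$ and distributed as $\sup_{k\ge0}R_k$. Then
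\begin{equation}
  T(x)=W_x+x+\sum_{i=1}^N(B_i\wedge x),\qquad N:=\min\{k\ge0: W_x+x-A_1/\rho+R_k\le0\}.
  \label{eq:busy}
\end{equation}
In particular, $T(x)$ is non-decreasing in $x$, and $\sum_{i\le N}A_i\le\rho T(x)\le\sum_{i\le N+1}A_i$.

The spare capacity of the truncated queue is $d(x):=1-\rho G(x)=\e+\rho\barG(x)$. We use the increasing functions
\begin{equation}
  \theta(x):=\frac{x}{d(x)}+\frac{\rho\, m_2(x)}{2d(x)^2}=\frac{1}{d(x)^2}\int_0^x d(y)\dd y,\qquad \tau(x):=\frac{K(x)}{\barG(x)^2}.
\end{equation}
Both $d$ and $\theta$ depend on $\rho$, and $\tau$ is $\theta$ at $\rho=1$. The formula of \citet{schrage} reads $\E[\TP(x)]=\theta(x)$. Since $d(y)/\barG(y)$ is non-decreasing and at least one,
\begin{equation}
  \frac{K(x)}{d(x)^2}\le\theta(x)\le\frac{K(x)}{\barG(x)d(x)}\le\tau(x),\qquad x<x_R.
  \label{eq:thetatau}
\end{equation}
Also, $\E[\theta(B)]\ge\E[B/d(B)]\ge\int_0^\infty\barF(y)/d(y)\dd y=\rho^{-1}\log(1/\e)$, so $\E[\theta(B)]\to\infty$ as $\rho\uparrow1$.

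\subsection*{Passage times of L\'evy processes}
Let $Y$ be a L\'evy process without negative jumps and with finite variance. Let $\psi(s):=\log\E[e^{-sY(1)}]$ and assume $\psi'(0)>0$. Let $M$ be an independent copy of $\sup_{t\ge0}Y(t)$, and define
\[
  \zeta(\psi,z):=\inf\{t\ge0: z+M+Y(t)<0\},\qquad z\ge0.
\]
The first time at which $Y$ is below $-y\le0$ has Laplace transform $e^{-y\psi^{-1}(q)}$, and $\E[e^{-sM}]=\psi'(0)s/\psi(s)$ \citep[Theorem~3.12 and Section~8.1]{kyprianou}. Therefore
\begin{equation}
  \E[e^{-q\zeta(\psi,z)}]=\frac{\psi'(0)\,\psi^{-1}(q)}{q}\,e^{-z\psi^{-1}(q)},\qquad \E[\zeta(\psi,z)]=\frac{z}{\psi'(0)}+\frac{\psi''(0)}{2\psi'(0)^2}.
  \label{eq:zeta}
\end{equation}
For Poisson arrivals, \eqref{eq:busy} says that
\begin{equation}
  \TP(x)\eqd\zeta(\psi_x,x),\qquad \psi_x(s):=d(x)s+\rho s\int_0^x(1-e^{-sv})\barF(v)\dd v.
  \label{eq:poisson}
\end{equation}
In the Brownian case $\psi(s)=s+\chi s^2$ we have $\zeta(\psi,0)\eqd\chi Z$, where
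\begin{equation}
  \E[e^{-qZ}]=\frac{2}{1+\sqrt{1+4q}}.
\end{equation}
Expansion in $q$ identifies $Z/4$ as the product of independent standard exponential and $\mathrm{Beta}(1/2,3/2)$ variables. Thus $Z$ has a positive density, an exponentially bounded tail, and moments $\E[Z^s]=\Gamma(1+2s)/\Gamma(2+s)$. From now on, $Z$ is independent of $B$.

\subsection*{Regular variation and extreme value theory}
We write $f\in\RV_\alpha$ if $f(wx)/f(x)\to w^\alpha$ as $x\to\infty$ for all $w>0$, and define regular variation at zero in the same way. Karamata's theorem and Potter's bounds are used as in \citep[Section~1.5]{bgt}. The Fr\'echet, Gumbel and Weibull maximum domains of attraction are denoted by $\MDA(\Phi_\alpha)$, $\MDA(\Lambda)$ and $\MDA(\Psi_\alpha)$.

It is convenient to measure a job by the fraction of work that lies beyond its size. Define
\[
  U:=\barG(B),\qquad \phi(u):=\P(U<u),\quad u\in\R.
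\]
For $u\in(0,1]$ we have $\phi(u)=\barF(x_{1-u})>0$. In particular, $\phi(\e)=\barF(\Ginv(\rho))$ is the quantity in \eqref{eq:kz}. The substitution $v=\barG(x)$ gives
\begin{equation}
  x_{1-u}=\int_u^1\frac{\dd v}{\phi(v)},\qquad \E[B^*]=\int_0^1\frac{v\dd v}{\phi(v)}.
  \label{eq:phi}
\end{equation}
The following lemma is proven in Appendix~\ref{app:rv}.

\begin{lemma}\label{lem:mda}
Let $p\in[0,\infty)$. The function $\phi$ is regularly varying at zero with index $p$ if and only if
\begin{itemize}
\item $F\in\MDA(\Phi_{p/(p-1)})$, in case $p>1$;
\item $F\in\MDA(\Lambda)$, in case $p=1$;
\item $F\in\MDA(\Psi_{p/(1-p)})$, in case $0<p<1$;
\item $x_R<\infty$ and $\barF(x_R-\cdot)$ is slowly varying at zero, in case $p=0$.
\end{itemize}
\end{lemma}

\subsection*{Asymptotic relations}
The symbols $\sim$, $o$, $O$ and $\Theta$ have their usual meaning. The letters $c$ and $C$ denote positive constants that do not depend on $\rho$, $x$ or $t$ and may change between occurrences. For non-negative random variables, the Wasserstein distance is
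\[
  \Delta(V,V'):=\int_0^\infty|\P(V>t)-\P(V'>t)|\dd t.
\]
It lies between $|\E[V]-\E[V']|$ and $\E[V]+\E[V']$. Convergence in distribution and uniform integrability together imply convergence in $\Delta$. Finally, $V^*$ denotes a variable with density $\P(V>t)/\E[V]$.

\section{Main results and discussion}
\label{sec:main}
We first treat the mean and then the distribution. References to numbered results of \citep{kz} follow the arXiv version of December 2017. The growth rate of the mean is
\begin{equation}
  S(\rho):=\log\frac{1}{1-\rho}+2\int_0^\rho\frac{K(\Ginv(r))\,\barF(\Ginv(r))}{(1-r)^3}\dd r.
  \label{eq:S}
\end{equation}

\begin{theorem}\label{thm:mean}
For every service-time distribution, $\E[T]\sim\chi\,\E[\theta(B)]$ as $\rho\uparrow1$, and
\begin{equation}
  \frac{\chi}{4}\le\liminf_{\rho\uparrow1}\frac{\E[T]}{S(\rho)}\le\limsup_{\rho\uparrow1}\frac{\E[T]}{S(\rho)}\le\chi.
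  \label{eq:main}
\end{equation}
There is a distribution with bounded support for which both outer inequalities are equalities. For Poisson arrivals and all $\rho\in(0,1)$,
\begin{equation}
  S(\rho)/4\le\E[\TP]\le S(\rho)+\sqrt{2S(\rho)}+2.
  \label{eq:allloads}
\end{equation}
\end{theorem}

The proof shows that $S(\rho)=\E[\tau(B\wedge x_\rho)]$. Thus a job smaller than $x_\rho$ behaves roughly as it would at load one, and a larger job may be counted as if it had size $x_\rho$.

The two rates in \eqref{eq:kz} are special cases. Since $x^2\barF(x)\le2K(x)$, the integral in \eqref{eq:S} is at most logarithmic when $K(x)=O(x\barG(x))$, and this holds if the lower Matuszewska index of $\barF$ exceeds $-2$. The first rate arises when the variance is finite and the integral is dominated by its upper end. Other rates occur as well. The bounded distribution in Theorem~\ref{thm:mean} has $\E[T]=\Theta(\e^{-3/2})$ along a sequence of loads on which the first expression in \eqref{eq:kz} is only $\Theta(\e^{-5/4})$.

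\begin{corollary}\label{cor:boundary}
If $\barF\in\RV_{-\alpha}$ with $\alpha\in[1,2]$, then $\E[T]\sim\chi S(\rho)$ as $\rho\uparrow1$. More explicitly,
\[
  \E[T]\sim\frac{\alpha}{2-\alpha}\log\frac{1}{1-\rho}\quad\text{if }\alpha<2,\qquad
  \E[T]\sim\chi\int_1^{\Ginv(\rho)}\frac{m_2(x)}{x^3\barF(x)}\dd x\quad\text{if }\alpha=2.
\]
\end{corollary}

For Poisson arrivals and $1<\alpha<2$, this is \citep[Theorem~3.2(i)]{kz}. If $\barF(x)\sim cx^{-2}$, then $\E[T]\sim\log^2(1/(1-\rho))$; an upper bound of this order for Pareto service times is in \citep{bg}.

Our second theorem determines exactly when the finite-variance results of \citep{kz} hold.

\begin{theorem}\label{thm:necessity}
\leavevmode
\begin{enumerate}[(i)]
\item The first relation in \eqref{eq:kz} holds if and only if there are $C>0$ and $q\in[0,2)$ such that
\begin{equation}
  \phi(v)\le C(v/u)^q\phi(u)\qquad\text{for all }0<u\le v.
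  \label{eq:cond}
\end{equation}
This condition implies $\E[B^2]<\infty$.
\item The following are equivalent as $\rho\uparrow1$:
\begin{enumerate}[(a)]
\item $(1-\rho)^2\E[T]/\barF(\Ginv(\rho))$ has a finite limit;
\item $\phi$ is regularly varying at zero with some index $p\in[0,2)$;
\item $\E[B^2]<\infty$, and $(1-\rho)^2T^*$ converges in distribution to a finite random variable that is not almost surely zero.
\end{enumerate}
The limit in (a) is then $\chi\E[B^*]\,\Gamma(1+p)\Gamma(2-p)$. The limit in (c) is $\chi\E[B^*]Z^*V^2$, where $V$ is independent of $Z^*$ and $\mathrm{Beta}(2-p,p)$ distributed, with $V=1$ if $p=0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:cond} says that the lower Matuszewska index of $\phi(1/\cdot)$ exceeds $-2$. By Lemma~\ref{lem:mda}, the cases $0<p<2$ of (b) are precisely $\MDA(\Phi_\alpha)$ with $\alpha>2$, $\MDA(\Lambda)$ and $\MDA(\Psi_\alpha)$. For these, and Poisson arrivals, (a) and (c) were proven in \citep{kz}, where (a) is also shown for an atom at $x_R$. The converse implications are new. They show that the domains of attraction are forced by the conclusions.

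We now turn to the distribution of $T$.

\begin{theorem}\label{thm:law}
For every service-time distribution, $\Delta(T,\chi\TP)=o(\E[T])$ as $\rho\uparrow1$. If $\E[B^2]<\infty$, then also
\begin{equation}
  \Delta\left(T,\ \frac{\chi\E[B^*]\,Z}{(1-\rho+\barG(B))^2}\right)=o(\E[T]).
  \label{eq:law}
\end{equation}
\end{theorem}

Together with \eqref{eq:poisson}, this describes $T$ for every $F$. The next corollary replaces the sufficient conditions of \citep[Theorem~3.6]{kz} by one that is also necessary.

\begin{corollary}\label{cor:zero}
As $\rho\uparrow1$, $T/\E[T]$ tends to zero in probability if and only if $F$ has no atom at $x_R$.
\end{corollary}

Pointwise asymptotics for the tail require some regularity. The function $\tau$ increases continuously from $0$ to $\infty$ on $[0,x_R)$. For $t>0$, let $y_t$ solve $\tau(y_t)=t$ and put $u_t:=\barG(y_t)$. If $\E[B^2]<\infty$, then $u_t\sim\sqrt{\E[B^*]/t}$.

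\begin{theorem}\label{thm:tail}
Assume either that $\E[B^2]<\infty$ and $\phi(2u)=O(\phi(u))$ as $u\downarrow0$, or that $\barF\in\RV_{-2}$. Let $t\to\infty$ and $\rho\uparrow1$ with $1-\rho=O(u_t)$. Then
\begin{equation}
  \P(T>\chi t)\sim\E\left[\phi\left(u_t\sqrt{Z}-(1-\rho)\right)\right].
  \label{eq:tail}
\end{equation}
If $\phi$ is regularly varying with index $p\in[0,2]$ and $(1-\rho)/u_t\to a$, then this is asymptotic to $\phi(u_t)\,\E[(\sqrt{Z}-a)^p;\sqrt{Z}>a]$.
\end{theorem}

The theorem applies to every distribution that satisfies \eqref{eq:cond}, whether or not it lies in a domain of attraction. For $p<2$ it gives
\[
  \lim_{\rho\uparrow1}\frac{\P((1-\rho)^2T>y)}{\barF(\Ginv(\rho))}=\E\left[\left(\sqrt{\chi\E[B^*]Z/y}-1\right)^p;\ \chi\E[B^*]Z>y\right]
\]
for every $y>0$, which is the regime of \citep[Theorem~3.7]{kz}. It also covers all smaller scales: when $a=0$, the last expectation in the theorem equals $\Gamma(1+p)/\Gamma(2+p/2)$.

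For heavier tails, the Brownian motion behind $Z$ is replaced by a stable process with truncated jumps. For $\alpha\in[1,2)$, $a\in[0,1]$ and $z>0$, define
\begin{align*}
  \psi_{a,z}(s)&:=\left(a+(1-a)z^{1-\alpha}\right)s+(1-a)(\alpha-1)\,s\int_0^z(1-e^{-sw})w^{-\alpha}\dd w,\\
  Q_\alpha(a)&:=\int_0^\infty\P(\zeta(\psi_{a,z},z)>1)\,\alpha z^{-\alpha-1}\dd z.
\end{align*}

\begin{theorem}\label{thm:stable}
Assume $\barF\in\RV_{-\alpha}$ with $\alpha\in[1,2)$, and let $y=y(t,\rho)$ solve $y/d(y)=t$. Let $t\to\infty$, and let $\rho\in[1/2,1)$ vary with $t$ in any way such that $(1-\rho)/d(y)\to a\in[0,1]$. Then
\[
  \P(T>t)\sim Q_\alpha(a)\barF(y).
\]
Here $0<Q_\alpha(a)<\infty$, $Q_\alpha(0)=1/(2-\alpha)$, $Q_\alpha(1)=1$ and $Q_1\equiv1$.
\end{theorem}

As $(1-\rho)/d(y)\in(0,1]$, every sequence with $t\to\infty$ has a subsequence to which the theorem applies. For $a=1$ we obtain $\P(T>t)\sim\barF((1-\rho)t)$, which is known at fixed load \citep{nwz}. For $a=0$ and $\alpha>1$, Karamata's theorem gives
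\[
  \P(T>t)\sim\frac{\alpha-1}{2-\alpha}\cdot\frac1t,
\]
whatever the slowly varying part of $\barF$. This tail accounts for the logarithmic growth of the mean. The corresponding transition from heavy traffic to heavy tails under FIFO was studied by \citet{olvera}.

\section{The sojourn time of a large job}
\label{sec:large}
This section proves Theorem~\ref{thm:law}, the first assertion of Theorem~\ref{thm:mean}, and Corollary~\ref{cor:zero}. They follow from two results on $T(x)$, which show that $\theta(x)$ is its correct time scale, uniformly in $x$ and $\rho$.

\begin{lemma}\label{lem:exp}
For all $\rho$, $x$ and $t$, we have $\P(T(x)>t)\le C\exp(-ct/(1+\theta(x)))$.
\end{lemma}

\begin{proposition}\label{prop:inv}
Let $(\rho,x)=(\rho_n,x_n)$ be a sequence along which $\theta(x)\to\infty$.
\begin{enumerate}[(i)]
\item If $xd(x)=o(m_2(x))$, then $\Delta(T(x),\chi\theta(x)Z)=o(\theta(x))$.
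\item If $\E[B^2]=\infty$, then $\Delta(T(x),\TP(x))=o(\theta(x))$.
\end{enumerate}
\end{proposition}

In their proofs we drop the argument $x$ from $d$, $\theta$ and $m_2$, and use the space scale
\[
  b:=d\theta=x+\frac{\rho\, m_2}{2d}.
\]

\subsection{Proof of Lemma~\ref{lem:exp}}
For $x<1/2$ we have $T(x)\le T(1/2)$, and $\theta(1/2)\le2$. So we may assume $x\ge1/2$. Then $\E[X_1^2]\le m_2+4\E[A^2]\le C_0m_2$ for a constant $C_0\ge1$, and $\E[X_1]=-d/\rho$.

Let $s_0:=1/(4C_0b)$ and $0\le s\le s_0$. We have $sX_1\le sx\le1$, and $e^y\le1+y+y^2$ for $y\le1$. As $m_2\le2db/\rho$,
\[
  \E[e^{sX_1}]\le1-\frac{sd}{\rho}+C_0s^2m_2\le1-\frac{sd}{2\rho}\le e^{-sd/2}.
\]
The maximal inequality for the supermartingale $e^{s_0R_k}$ yields
\begin{equation}
  \P\Big(\sup_{k\ge j}R_k\ge w\Big)\le e^{-s_0w-js_0d/2},\qquad j\ge0,\ w\ge0.
  \label{eq:max}
\end{equation}
Now fix $s:=s_0/2$. The case $j=0$ gives $\E[e^{s(W_x+x)}]\le2e$. Moreover, $\E[e^{s(B\wedge x)}]\le1+2s\le e^{2s}$. With $j:=\lfloor t/4\rfloor$, relation \eqref{eq:busy} and Markov's inequality give
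\begin{align*}
  \P(T(x)>t)&\le\P(W_x+x+R_j>0)+\P\Big(W_x+x+\sum_{i=1}^j(B_i\wedge x)>t\Big)\\
  &\le2e\left(e^{-jsd/2}+e^{-st/2}\right)\le Ce^{-tsd/8}.
\end{align*}
Since $sd=1/(8C_0\theta)$, the lemma follows. \qed

\subsection{Proof of Proposition~\ref{prop:inv}}
We approximate the random walk $R$ by a L\'evy process. This is a standard route to heavy-traffic limits for waiting times; see, for instance, \citep{shneer}. The scales $b$ and $\theta$ make the approximating sequence compact for every $F$.

It suffices to prove the claims along a further subsequence of any given subsequence. By \eqref{eq:thetatau}, $x\to x_R$. Hence $x\ge1/2$ eventually, $G(x)\to1$ and $m_2\to\E[B^2]$. As $db\ge\rho m_2/2$, the ratio $\theta/b^2=1/(db)$ is bounded, and so $b\to\infty$.

\emph{Convergence of the random walk.} The measure
\[
  \Pi_n(\mathrm{d}y):=\rho\theta\,y^2\,\P((B\wedge x)/b\in\mathrm{d}y)
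\]
lives on $[0,x/b]\subseteq[0,1]$ and has mass $\rho m_2/(db)=2(1-x/b)$. We pass to a subsequence along which $x/b\to\xi$ and $\Pi_n\to\Pi$ weakly. Fix a purely imaginary $s$, and let $k_s(y):=(e^{sy}-1-sy)/y^2$ with $k_s(0):=s^2/2$. Then
\begin{align*}
  \E[e^{s(B\wedge x)/b}]&=1+\frac{sG(x)}{b}+\frac{1}{\rho\theta}\int k_s\dd\Pi_n,\\
  \log\E[e^{-sA/(\rho b)}]&=-\frac{s}{\rho b}+\frac{s^2(\Var[A]+o(1))}{2\rho^2b^2}.
\end{align*}
Expand the logarithm of the first expression to second order, using $1/\theta\le1/b$ and $\theta/b^2=O(1)$. This gives
\begin{equation}
  \rho\theta\log\E[e^{sX_1/b}]=-s+\int k_s\dd\Pi+\frac{\rho s^2}{2db}\left(\frac{\Var[A]}{\rho^2}-1\right)+o(1).
  \label{eq:exponent}
\end{equation}

If $\E[B^2]=\infty$, then $db\to\infty$ and the third term vanishes. The limit then does not depend on the law of $A$. Under the assumption of (i) we have $\xi=0$, so $\Pi$ is a mass $2$ at zero and the integral equals $s^2$. If in addition $\E[B^2]<\infty$, then $xd\to0$, so $\rho\to1$ and $2db\to\E[B^2]$. The third term then tends to $(\chi-1)s^2$. Thus in case (i) the limit of \eqref{eq:exponent} is always $-s+\chi s^2$.

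In both cases, $Y_n(t):=R_{\lfloor\rho\theta t\rfloor}/b$ converges in distribution at $t=1$. The limit is $Y(1)$, where $Y$ is a L\'evy process without negative jumps and with mean $-1$. Let $\psi$ be its exponent. For random walks, convergence at one time implies $Y_n\tod Y$ in the Skorokhod space $D[0,\infty)$ \citep[Theorem~16.14]{kallenberg}.

\emph{Convergence of the sojourn time.} By \eqref{eq:max}, $\P(\sup_{t\ge L}Y_n(t)\ge0)\le Ce^{-cL}$ uniformly in $n$. Hence $\sup_tY_n(t)\tod\sup_tY(t)$. By independence, $(W_x/b,Y_n)\tod(M,Y)$.

The variable $N/(\rho\theta)$ is the first time at which $(W_x+x-A_1/\rho)/b+Y_n(t)\le0$. The transform $e^{-y\psi^{-1}(q)}$ is continuous in $y$, so the first times at which $Y$ is weakly and strictly below a given level agree almost surely. As $Y$ has no negative jumps, the passage time is therefore almost surely continuous at the limit, and $N/(\rho\theta)\tod\zeta(\psi,\xi)$. The inequalities following \eqref{eq:busy} and the law of large numbers now give
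\[
  T(x)/\theta\tod\zeta(\psi,\xi).
\]
By Lemma~\ref{lem:exp}, the convergence also holds in $\Delta$. In case (i) the limit is $\chi Z$. In case (ii), $\TP(x)/\theta$ has the same limit along the same subsequence. \qed

\subsection{Averaging over the job size}
We use that the distance $\Delta$ between two mixtures is at most the average of the distances, and that $\E[T(x)]\le C(1+\theta(x))$ by Lemma~\ref{lem:exp}. Below, $\eta(L)$ does not depend on $\rho$ and tends to zero as $L\to\infty$.

Suppose first that $\E[B^2]=\infty$. By Proposition~\ref{prop:inv}(ii), $\Delta(T(x),\TP(x))\le\eta(L)\theta(x)$ whenever $\theta(x)>L$. Hence $\Delta(T,\TP)\le\eta(L)\E[\theta(B)]+C(1+L)$. Since $\E[\theta(B)]\to\infty$, we get $\Delta(T,\TP)=o(\E[\theta(B)])$. By \eqref{eq:zeta} and \eqref{eq:poisson}, $\E[\TP]=\E[\theta(B)]$.

Next suppose that $\E[B^2]<\infty$. Put $\tilde\theta(x):=\E[B^*]/(\e+\barG(x))^2$, which is at most $C(1+\theta(x))$, and
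\[
  D(x):=\Delta(T(x),\chi\tilde\theta(x)Z)+|\theta(x)-\tilde\theta(x)|\le C(1+\theta(x)).
\]
Consider pairs $(\rho,x)$ with $\theta(x)>L$ and $\e x\le1/L$. As $L\to\infty$, they satisfy $x\to x_R$ and $xd(x)\le1/L+x\barG(x)\to0$. Thus $\rho\to1$ and $\theta(x)\sim\tilde\theta(x)$, and Proposition~\ref{prop:inv}(i) gives $D(x)\le\eta(L)\theta(x)$ for all these pairs. If $\e x>1/L$, then $\theta(x)\le x/\e+\E[B^*]/\e^2\le(L+\E[B^*]L^2)x^2$. So for $L\ge1$,
\[
  \E[D(B)]\le\eta(L)\E[\theta(B)]+CL^2,
\]
and therefore $\E[D(B)]=o(\E[\theta(B)])$.

In both cases it follows that $\E[T]\sim\chi\E[\theta(B)]$. In the second case we obtain \eqref{eq:law}, and we obtain $\Delta(T,\chi\TP)=o(\E[T])$ by applying \eqref{eq:law} to both $T$ and $\TP$. This proves Theorem~\ref{thm:law} and the first assertion of Theorem~\ref{thm:mean}. For later use, we record that
\begin{equation}
  \E[T]\sim\chi\E[B^*]\,\E[(\e+U)^{-2}]\qquad\text{if }\E[B^2]<\infty.
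  \label{eq:finitemean}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
If there is no atom at $x_R$, then $\theta(B)\le\tau(B)<\infty$ almost surely. By Lemma~\ref{lem:exp}, $T$ is tight as $\rho\uparrow1$, whereas $\E[T]\to\infty$. If there is an atom, then $\P(U=0)>0$, and $\e^2(\e+U)^{-2}\to\mathbf{1}\{U=0\}$ boundedly. By \eqref{eq:law} and \eqref{eq:finitemean}, $T/\E[T]\tod Z\,\mathbf{1}\{U=0\}/\P(U=0)$.
\end{proof}

\section{Growth rate of the mean sojourn time}
\label{sec:mean}
We complete the proof of Theorem~\ref{thm:mean} by comparing $\E[\theta(B)]$ with $S(\rho)$, and then prove Corollary~\ref{cor:boundary}. Since $\tau'=1/\barG+2K\barF/\barG^3$ almost everywhere, the substitution $r=G(x)$ shows that
\begin{equation}
  \E[\tau(B\wedge x_\rho)]=\int_0^{x_\rho}\barF(x)\tau'(x)\dd x=S(\rho).
  \label{eq:Stau}
\end{equation}
In particular,
\begin{equation}
  S(\rho)\ge K(x_\rho)\barF(x_\rho)/\e^2.
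  \label{eq:Slower}
\end{equation}

\subsection{General bounds}
Here $\rho\in(0,1)$ is arbitrary. For $x\le x_\rho$ we have $d(x)\le2\barG(x)$, so \eqref{eq:thetatau} gives $\tau(x)/4\le\theta(x)\le\tau(x)$. As $\theta$ is increasing, $\E[\theta(B)]\ge S(\rho)/4$.

For $x\ge x_\rho$ we have $\e\le d(x)\le2\e$. Also, $\int_0^{x_\rho}d(y)\dd y\le K(x_\rho)+\e x_\rho$. Hence
\[
  \theta(x)\le\tau(x_\rho)+\frac{x_\rho}{\e}+\frac{2(x-x_\rho)}{\e},\qquad x>x_\rho.
\]
Because $\E[(B-x_\rho)^+]=\barG(x_\rho)=\e$, it follows that
\[
  \E[\theta(B)]\le S(\rho)+x_\rho\barF(x_\rho)/\e+2.
\]
By \eqref{eq:Slower} and $K(x)\ge x^2\barF(x)/2$, the middle term is at most $\sqrt{2S(\rho)}$. This proves \eqref{eq:allloads}. Since $S(\rho)\to\infty$ and $\E[T]\sim\chi\E[\theta(B)]$, it also proves \eqref{eq:main}.

\subsection{Optimality of the constants}
If $\E[B^2]<\infty$, then $K(x)\to\E[B^*]$ as $x\uparrow x_R$. So \eqref{eq:Stau} and $S(\rho)\to\infty$ imply
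\begin{equation}
  S(\rho)\sim\E[B^*]\,\E[(\e\vee U)^{-2}].
  \label{eq:Sfinite}
\end{equation}

Let $v_n:=2^{-(3/2)^n}$ for $n\ge1$, and let $U$ take the value $v_n$ with probability $c\,v_n^{1/2}$. Put $\phi(u):=\P(U<u)$ and $B:=\int_U^1\mathrm{d}v/\phi(v)$. At the point $x=\int_u^1\mathrm{d}v/\phi(v)$ we have $\barF(x)=\phi(u)$ and $\int_x^\infty\barF(y)\dd y=u$. Thus $\E[B]=1$ and $\barG(B)=U$, in line with our notation. On $(v_{n+1},v_n]$ we have $\phi=\Theta(v_n^{3/4})$. Since $\sum_nv_n^{1/4}<\infty$, the variable $B$ is bounded.

We compare \eqref{eq:finitemean} with \eqref{eq:Sfinite}. For $\e=v_n$, the atom at $v_n$ contributes $c\,\e^{-3/2}/4$ to $\E[(\e+U)^{-2}]$ and $c\,\e^{-3/2}$ to $\E[(\e\vee U)^{-2}]$. The larger atoms contribute $O(\e^{-1})$ to both expectations, and the smaller atoms $O(\e^{-5/4})$. Hence $\E[T]/S(\rho)\to\chi/4$ along this sequence. For $\e=v_n^{5/4}$, the ratio $(\e+U)/(\e\vee U)$ tends to one uniformly, and $\E[T]/S(\rho)\to\chi$. This completes the proof of Theorem~\ref{thm:mean}. \qed

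\subsection{Regularly varying tails}
Write $S(\rho)=\int_\e^1(1+2g(u))\dd u/u$, where $g(u):=K(x)\barF(x)/\barG(x)^2$ at $x=x_{1-u}$.

If $\alpha<2$, Karamata's theorem gives $x\barF(x)/\barG(x)\to\alpha-1$ and $K(x)/(x\barG(x))\to1/(2-\alpha)$. So $1+2g(u)\to\alpha/(2-\alpha)$, and $S(\rho)\sim\frac{\alpha}{2-\alpha}\log(1/\e)$.

If $\alpha=2$, then $\barG(x)\sim x\barF(x)$, the function $K$ is slowly varying, and $x\barG(x)=o(K(x))$. Hence $2g(u)\sim m_2(x)/(x^2\barF(x))\to\infty$, and $g$ is slowly varying at zero. As $|\mathrm{d}u|/u\sim\mathrm{d}x/x$, we find that $S(\rho)$ is asymptotic to the integral in Corollary~\ref{cor:boundary}.

In both cases $S(1-\e)$ is slowly varying in $\e$ \citep[Proposition~1.5.9a]{bgt}. For fixed $L$ and $x\le x_{1-L\e}$ we have $d(x)\le(1+1/L)\barG(x)$. So \eqref{eq:thetatau} gives
\[
  \E[\theta(B)]\ge(1+1/L)^{-2}S(1-L\e)\sim(1+1/L)^{-2}S(\rho).
\]
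Letting $L\to\infty$ and using the upper bound in \eqref{eq:main} proves Corollary~\ref{cor:boundary}. \qed

\section{Necessity of the regularity conditions}
\label{sec:necessity}
This section proves Theorem~\ref{thm:necessity}. The implication from (a) to (b) is a Mercerian statement of the kind studied by \citet{drasin}. We derive it from the following theorem.

\begin{theorem}[\citet{deny}]\label{thm:deny}
Let $k$ be a positive continuous function on $\R$. Let $h\ge0$ be continuous with $h(s)=\int_\R h(s+t)k(t)\dd t$ for all $s\in\R$. Then $h$ is a non-negative linear combination of the functions $e^{ps}$, where $p$ ranges over the real solutions of $\int_\R e^{pt}k(t)\dd t=1$. There are at most two such solutions.
\end{theorem}

\subsection{The order of growth}
By Theorem~\ref{thm:mean} and \eqref{eq:Slower}, the first relation in \eqref{eq:kz} is equivalent to $S(\rho)=O(\phi(\e)/\e^2)$. By \eqref{eq:Slower} again, this forces $K$ to be bounded, that is, $\E[B^2]<\infty$. Condition \eqref{eq:cond} gives $\phi(u)\ge u^q/C$ on $(0,1]$, so by \eqref{eq:phi} it also forces $\E[B^2]<\infty$. We may thus use \eqref{eq:Sfinite}, which reads $S(\rho)\sim2\E[B^*]J(\e)$ with
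\[
  J(u):=\int_u^\infty\phi(v)v^{-3}\dd v.
\]

Condition \eqref{eq:cond} clearly implies $J(u)\le C\phi(u)/u^2$. Conversely, suppose that this inequality holds for small $u$. Then it holds for all $u>0$, with some constant $C_1\ge1$. So $-J'(u)\ge J(u)/(C_1u)$ almost everywhere, and $J(v)\le(u/v)^{1/C_1}J(u)$ for $u\le v$. Since $\phi$ is non-decreasing,
\[
  \phi(v)\le2v^2J(v)\le2C_1(v/u)^{2-1/C_1}\phi(u).
\]
This proves part (i).

\subsection{Convergence of the scaled mean}
Each of (a) and (b) implies \eqref{eq:cond}, by part (i) and by Potter's bounds respectively. So we assume \eqref{eq:cond}. Put $\phi_\e(w):=\phi(\e w)/\phi(\e)$. Then
\begin{equation}
  C^{-1}(1\wedge w)^q\le\phi_\e(w)\le C(1\vee w)^q,
  \label{eq:dominate}
\end{equation}
and \eqref{eq:finitemean} becomes
\[
  \frac{\e^2\E[T]}{\phi(\e)}\sim\chi\E[B^*]\,I(\e),\qquad I(\e):=\int_0^\infty\frac{2\phi_\e(w)}{(1+w)^3}\dd w\ge\frac14.
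\]
Under (b), dominated convergence gives $I(\e)\to\int_0^\infty2w^p(1+w)^{-3}\dd w=\Gamma(1+p)\Gamma(2-p)$. This is (a), with the stated limit.

Now assume (a), say $I(\e)\to I_0$. By Helly's theorem and \eqref{eq:dominate}, every sequence $\e\downarrow0$ has a subsequence along which $\phi_\e$ converges pointwise to a positive function $f$ with $f(1)=1$. We call such an $f$ a \emph{limit function}. Passing to the limit in $I(\e y)\phi_\e(y)$ gives
\[
  I_0f(y)=\int_0^\infty\frac{2f(yw)}{(1+w)^3}\dd w=\int_0^\infty\frac{2y^2f(v)}{(y+v)^3}\dd v,\qquad y>0.
\]
Thus $f$ is continuous. Apply Theorem~\ref{thm:deny} to $h(s)=f(e^s)$. It shows that $f$ is a convex combination of $w^p$ and $w^{p'}$, where $p\le p'$ are the solutions in $(-1,2)$ of $\Gamma(1+p)\Gamma(2-p)=I_0$. If $p=p'$, then $\phi$ is regularly varying. So let $p<p'$. The value $f(2)\in[2^p,2^{p'}]$ determines $f$. Moreover, $f(2y)/f(y)$ is strictly increasing in $y$ unless $f$ is one of the two powers.

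If $\phi_\e(2)\to2^{p'}$, then $w^{p'}$ is the only limit function, and $\phi$ is regularly varying. Otherwise there is $\gamma\in(2^p,2^{p'})$ such that $\phi_\e(2)\le\gamma$ for arbitrarily small $\e$. For all sufficiently small $\e$, the inequality $\phi_\e(2)\le\gamma$ implies $\phi_{\e/2}(2)\le\gamma$. Indeed, if not, some limit function would satisfy $f(2)/f(1)\le\gamma\le f(1)/f(1/2)$, and this is impossible both for a pure power and for a proper combination.

So there is a sequence $\e_k=2^{-k}\e_0$ with $\ell:=\limsup_k\phi_{\e_k}(2)\le\gamma$. Take a limit function along a subsequence of $(\e_k)$ that attains $\ell$. Then $f(2)=\ell$. Also $f(4)/f(2)\le\ell$, as this ratio is a limit point of $\phi_{\e_{k-1}}(2)$. Hence $f$ is a pure power, and $\ell=2^p$. It follows that $\phi_{\e_k}(w)\to w^p$ along the whole sequence, and locally uniformly by monotonicity. Writing a general $\e$ as $y\e_k$ with $y\in[1,2)$ gives $\phi_\e(w)=\phi_{\e_k}(yw)/\phi_{\e_k}(y)\to w^p$.

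Thus $\phi$ is regularly varying in all cases. Its index is non-negative by monotonicity, and below two by \eqref{eq:cond}. This proves (b).

\subsection{Convergence of the residual sojourn time}
Both (b) and (c) imply $\E[B^2]<\infty$. Let $\tilde T$ be the approximating variable in \eqref{eq:law}. By Theorem~\ref{thm:law}, the total variation distance between $T^*$ and $\tilde T^*$ tends to zero. Conditioning on $U$ shows that
\[
  \e^2\tilde T^*\eqd\chi\E[B^*]Z^*V_\e^2.
\]
Here $V_\e\in(0,1]$ is independent of $Z^*$, and the law of $1/V_\e-1$ is proportional to $(1+w)^{-2}\,\P(U/\e\in\mathrm{d}w)$ on $[0,\infty)$.

Under (b), the measures $\P(U/\e\in\mathrm{d}w)/\phi(\e)$ converge vaguely to $pw^{p-1}\dd w$, or to a unit mass at zero if $p=0$. By \eqref{eq:dominate}, $1/V_\e$ is tight. So $V_\e$ converges to a variable with density proportional to $v^{1-p}(1-v)^{p-1}$, or to $1$ if $p=0$. This gives (c), with the stated limit.

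Under (c), all moments of $Z^*V_\e^2$ converge, because $V_\e\le1$ and $Z^*$ has finite moments. Hence all moments of $V_\e^2$ converge, and $V_\e\tod V$ for some $V$ with $\P(V>0)>0$. With $c_\e:=\E[(1+U/\e)^{-2}]$, it follows that
\[
  \phi(\e w)/c_\e\to\nu(w):=\E[V^{-2};\ V>1/(1+w)]
\]
for all but countably many $w>0$. The function $\nu$ is finite, and positive for large $w$. So $\phi_\e(w)$ has a positive finite limit for all $w$ in a set of positive measure. By the characterization theorem \citep[Theorem~1.4.1]{bgt}, $\phi$ is regularly varying with some index $p\ge0$. Then $\nu(w)=cw^p$, and $\int(1+w)^{-2}\dd\nu(w)\le1$ forces $p<2$. This proves (b). \qed

\section{Tail of the sojourn time}
\label{sec:tail}
Both tail theorems follow by integrating $\P(T(x)>t)$ over $x$. Proposition~\ref{prop:inv} handles the jobs of the critical size, and Lemma~\ref{lem:exp} shows that much smaller jobs are negligible.

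\subsection{Proof of Theorem~\ref{thm:tail}}
If $\barF\in\RV_{-2}$, then $\phi$ is regularly varying with index $2$. So under either assumption, $\phi(2u)\le C\phi(u)$ for all $u>0$. Let $a_t:=\e/u_t$, which is bounded. For a job of size $x$, put
\[
  w:=\barG(x)/u_t,\qquad H(x):=\P(T(x)>\chi t),\qquad \tilde H(x):=\P(Z>(a_t+w)^2).
\]
The two sides of \eqref{eq:tail} are $\E[H(B)]$ and $\E[\tilde H(B)]$. The jobs with $w<1$ show that $\E[\tilde H(B)]\ge c\,\phi(u_t)$. It therefore suffices to prove $\E|H(B)-\tilde H(B)|=o(\phi(u_t))$. Fix $L\ge1$. We distinguish three kinds of jobs.

\emph{Small jobs.} If $w>L$, then $x<y_t$ and $\theta(x)\le\tau(x)\le t/w^2$. Since $w\le1/u_t$, we also have $t/w^2\ge K(y_t)\ge c$. By Lemma~\ref{lem:exp}, $H(x)\le Ce^{-cw^2}$, and $\tilde H$ obeys the same bound. Splitting the range of $w$ dyadically shows that these jobs contribute at most
\[
  \phi(u_t)\sum_{j\ge0:\,2^{j+1}>L}C^{j+1}e^{-c4^j}.
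\]
The sum tends to zero as $L\to\infty$.

\emph{Very large jobs.} We discard a set of sizes of probability $o(\phi(u_t))$, chosen such that the remaining jobs with $w\le L$ satisfy
\begin{equation}
  xu_t=o(K(y_t))\quad\text{and}\quad K(x)\sim K(y_t)\qquad\text{uniformly.}
  \label{eq:regular}
\end{equation}
If $\E[B^2]<\infty$, then \eqref{eq:phi} gives $\E[B^*]\ge u_t^2/(2\phi(u_t))$. As $x^2\barF(x)\to0$, we can let $\delta_t\to0$ so slowly that $\barF(\delta_t/u_t)=o(u_t^2)=o(\phi(u_t))$. We discard $x>\delta_t/u_t$. Then \eqref{eq:regular} holds, since $K(x)$ and $K(y_t)$ tend to $\E[B^*]$.

If $\barF\in\RV_{-2}$, then $K$ is slowly varying and $y_tu_t=o(K(y_t))$. For fixed $\delta>0$, the jobs with $\delta\le w\le L$ have $x=\Theta(y_t)$, so they satisfy \eqref{eq:regular}. This remains true if $\delta=\delta_t\to0$ slowly enough. We discard $w<\delta_t$, which has probability $\phi(\delta_tu_t)=o(\phi(u_t))$.

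\emph{Remaining jobs.} Here $d(x)\sim(a_t+w)u_t=O(u_t)$ uniformly. By \eqref{eq:regular} and $K=x\barG+m_2/2$, we have $m_2(x)\sim2K(y_t)$ and $xd(x)=o(m_2(x))$. Consequently
\[
  \theta(x)\sim\frac{K(y_t)}{(a_t+w)^2u_t^2}=\frac{t}{(a_t+w)^2}\to\infty.
\]
By Proposition~\ref{prop:inv}(i), $T(x)/(\chi\theta(x))\tod Z$ along every sequence of such jobs. As $Z$ has a continuous law, the distribution functions converge uniformly. Hence $H(x)-\tilde H(x)\to0$ uniformly over these jobs, which have total probability $O(\phi(u_t))$.

Letting first $t\to\infty$ and then $L\to\infty$ proves \eqref{eq:tail}. The last assertion follows by dominated convergence, because $\phi(wu_t)/\phi(u_t)$ is bounded by a polynomial in $w$. \qed

\subsection{Proof of Theorem~\ref{thm:stable}}
Here $\E[B^2]=\infty$ and $\chi=1$. Since $y=td(y)\ge t\barG(y)$, we have $y\to\infty$. Karamata's theorem gives $K(x)\le Cx\barG(x)$, and therefore
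\begin{equation}
  x/d(x)\le\theta(x)\le Cx/d(x).
  \label{eq:thetastable}
\end{equation}

Fix $z>0$. From $\rho\barG(y)/d(y)\to1-a$ and Karamata's theorem we obtain
\[
  \frac{d(zy)}{d(y)}\to a+(1-a)z^{1-\alpha},\qquad \rho t\barF(y)\to(1-a)(\alpha-1).
\]
In particular, $\theta(zy)=\Theta(t)$. By \eqref{eq:poisson},
\[
  t\,\psi_{zy}(s/y)=\frac{d(zy)}{d(y)}\,s+\rho t\barF(y)\,s\int_0^z(1-e^{-sw})\frac{\barF(wy)}{\barF(y)}\dd w\to\psi_{a,z}(s).
\]
The limit may be taken under the integral by Potter's bounds, as $\alpha<2$; the range $w<1/y$ contributes $O(y^{-2}/\barF(y))=o(1)$. The inverses of these increasing functions also converge, and so do the derivatives at zero. Thus \eqref{eq:zeta} and Proposition~\ref{prop:inv}(ii) give
\[
  T(zy)/t\tod\zeta(\psi_{a,z},z).
\]

If $a=1$ or $\alpha=1$, then $\psi_{a,z}(s)=s$ and the limit equals $z$. Otherwise the limiting L\'evy process has an infinite L\'evy measure, so $Y(1)$ has no atoms, and $\P(\zeta(\psi_{a,z},z)=1)\le\P(z+M+Y(1)=0)=0$. In all cases,
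\begin{equation}
  \P(T(zy)>t)\to\P(\zeta(\psi_{a,z},z)>1),\qquad z\ne1.
  \label{eq:pointwise}
\end{equation}

We integrate \eqref{eq:pointwise} against $\P(B/y\in\mathrm{d}z)/\barF(y)$. On an interval $[\delta,L]$, these measures converge weakly to $\alpha z^{-\alpha-1}\dd z$. The left-hand side of \eqref{eq:pointwise} is monotone in $z$, so the integrals over $[\delta,L]$ converge. The range $z>L$ contributes at most $L^{-\alpha}+o(1)$.

For $1/y\le z\le1$, relation \eqref{eq:thetastable} gives $\theta(zy)\le Czt$, and $zt\ge1$. So Lemma~\ref{lem:exp} yields $\P(T(zy)>t)\le Ce^{-c/z}$. Potter's bounds give $\barF(zy)\le Cz^{-3}\barF(y)$ in this range. Hence the contribution of $1/y\le z<\delta$ vanishes as $\delta\downarrow0$, uniformly in $t$. The range $z<1/y$ contributes at most $Ce^{-cy}/\barF(y)\to0$. This proves $\P(T>t)/\barF(y)\to Q_\alpha(a)<\infty$.

For $z>1$, \eqref{eq:zeta} shows that $\E[\zeta(\psi_{a,z},z)]\ge z>1$, so $Q_\alpha(a)>0$. If $a=1$ or $\alpha=1$, then $Q_\alpha(a)=\int_1^\infty\alpha z^{-\alpha-1}\dd z=1$. Finally, $\psi_{0,z}(s)=z^{-\alpha}\psi_{0,1}(zs)$, so that $\zeta(\psi_{0,z},z)\eqd z^\alpha\zeta(\psi_{0,1},1)$. Therefore
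\[
  Q_\alpha(0)=\E[\zeta(\psi_{0,1},1)]=1+\frac{\alpha-1}{2-\alpha}=\frac{1}{2-\alpha}.
\]
This completes the proof. \qed

\appendix
\section{Regular variation of $\phi$}
\label{app:rv}

\begin{proof}[Proof of Lemma~\ref{lem:mda}]
We use three characterizations from \citep[Theorems~3.3.7, 3.3.12 and 3.3.27]{ekm}. First, $F\in\MDA(\Phi_\alpha)$ if and only if $\barF\in\RV_{-\alpha}$. Second, $F\in\MDA(\Psi_\alpha)$ if and only if $x_R<\infty$ and $\barF(x_R-\cdot)$ is regularly varying at zero with index $\alpha$. Third, $F\in\MDA(\Lambda)$ if and only if there is a positive function $f$ with $\barF(x+sf(x))/\barF(x)\to e^{-s}$ as $x\uparrow x_R$, for all $s\in\R$.

Suppose that $\phi$ has index $p$. If $p>1$, then \eqref{eq:phi} and Karamata's theorem show that $u\mapsto x_{1-u}$ has index $1-p$. Its inverse $\barG$ is then in $\RV_{-1/(p-1)}$, and $\barF=\phi\circ\barG\in\RV_{-p/(p-1)}$. If $p<1$, then $x_R<\infty$, and $x_R-x_{1-u}=\int_0^u\mathrm{d}v/\phi(v)$ has index $1-p$. So $\barF(x_R-\cdot)$ has index $p/(1-p)$. If $p=1$, then for all $w>0$,
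\[
  \frac{x_{1-wu}-x_{1-u}}{u/\phi(u)}\to-\log w,\qquad\frac{\barF(x_{1-wu})}{\barF(x_{1-u})}\to w\qquad\text{as }u\downarrow0.
\]
By monotonicity of $\barF$, the third characterization holds with $f=\barG/\barF$.

Conversely, if $\barF\in\RV_{-\alpha}$ with $\alpha>1$, then $\barG\in\RV_{1-\alpha}$, and $\phi$ has index $\alpha/(\alpha-1)$. If $\barF(x_R-\cdot)$ has index $\alpha\ge0$ at zero, then $\barG(x_R-\cdot)$ has index $\alpha+1$, and $\phi$ has index $\alpha/(\alpha+1)$. That $\phi$ has index one when $F\in\MDA(\Lambda)$ is shown in \citep[Section~4.2.2]{kz}.
\end{proof}

\end{document}
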